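\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\nre{\nabla^{\varepsilon,\rho}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\fa{\mathfrak a}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}
\newcommand\fu{\mathfrak u}
\newcommand\SL{\mathrm{SL}(2,\C)}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The heterotic equations of motion without homogeneity]{Canonical instantons and the heterotic equations of motion without homogeneity}
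\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold of any dimension with a holomorphic volume form and a conformally balanced metric. We determine when a connection $\nre$ in the plane spanned by the Levi-Civita, Bismut and Chern connections, other than the Chern connection, is an instanton. Either the metric is K\"ahler, or $\nre$ is the Bismut connection, the dilaton is constant, and $X$ is locally a product of complex simple Lie groups and an explicit torus bundle over a product of Ricci-flat K\"ahler manifolds. No symmetry is assumed. In complex dimension three, every non-K\"ahler solution to the heterotic equations of motion with respect to such a connection is a quotient of $\SL$ or is finitely covered by a nilmanifold with Lie algebra $\fh_3$. This extends to arbitrary compact threefolds a uniqueness statement that Otal, Ugarte and Villacampa conjectured, and Otal and Ugarte proved, for invariant structures on quotients of Lie groups.
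\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper classifies the compact solutions to the heterotic equations of motion whose tangent connection is one of the canonical metric connections different from the Chern connection. The Strominger system \cite{Str,Hull} is posed on a compact complex threefold $X$ with a nowhere vanishing holomorphic $(3,0)$-form $\Psi$. It asks for a Hermitian metric $F$ with $d(\|\Psi\|F^2)=0$ and an instanton $A$ such that
\begin{equation}\label{anomaly}
dH=\frac{\alpha'}{4}\left(\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A\right).
\end{equation}
Here $H$ is the torsion of the Bismut connection, $\alpha'$ is a non-zero constant, and $\Omega$ is the curvature of a metric connection $\nabla$ on $TX$. By Ivanov's theorem \cite{Iv}, a solution satisfies the heterotic equations of motion exactly when $\nabla$ is also an instanton.

Otal, Ugarte and Villacampa \cite{OUV} took $\nabla$ in the affine plane $\nre$ through the Levi-Civita connection $\nabla^{LC}$, the Bismut connection $\nabla^+$ and the Chern connection $\nabla^c$. This plane contains the Gauduchon line \cite{Gau} and the Hull connection $\nabla^-$. They gave invariant solutions to the equations of motion, with $\nabla=\nabla^+$, on three quotients of Lie groups: the nilmanifold $\fh_3$ of \cite{FIUV}, a solvmanifold $\mathfrak g_7$, and a quotient of $\SL$ (see also \cite{FeiYau}). They conjectured that no other quotient carries such an invariant solution. Otal and Ugarte \cite{OU} proved this for non-flat $\nre$. Their proof classifies the relevant six-dimensional Lie algebras and examines them one by one, so it depends on both the invariance and the dimension.

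Outside the invariant setting, the results we know concern single connections. The Hull connection is an instanton only if $dH=0$ \cite{MS,IU}, which forces a compact conformally balanced metric to be K\"ahler \cite{IP}. Ivanov and Ugarte \cite{IU} showed that on a compact Calabi-Yau threefold with torsion whose Lee form is co-closed, $\nabla^+$ is an instanton if and only if its torsion is parallel. Zhao and Zheng \cite{ZZ3} described the compact balanced threefolds with parallel Bismut torsion. In higher dimension the classification of balanced metrics with parallel Bismut torsion is open \cite{WZ4}. There are structure results when the metric is Chern flat \cite{PZ}, when the curvature is parallel too \cite{BP}, and when the holonomy is irreducible \cite{Ni26}. For the other Gauduchon connections, Lafuente and Stanfield \cite{LS} proved that flatness forces a compact manifold to be K\"ahler.

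We remove both the invariance and the restriction on the dimension, and we allow a non-constant dilaton. Let $X$ be compact of complex dimension $n$ with $d(\|\Psi\|F^{n-1})=0$, and let $\nre\neq\nabla^c$. Our main result, Theorem~\ref{main}, says that $\nre$ is an instanton if and only if either $F$ is K\"ahler, or $\nre=\nabla^+$ and $X$ is locally a product
$$
G_1\times\cdots\times G_l\times Y .
$$
The $G_\alpha$ are complex simple Lie groups with their standard metrics. The factor $Y$ is a torus bundle over a product of Ricci-flat K\"ahler manifolds, and its curvature is a primitive combination of their K\"ahler forms. For $n=3$ local homogeneity is thus a consequence of the equations, and only two geometries remain (Theorem~\ref{six}). For $n\geq4$ there are examples which are not locally homogeneous.

Two steps of the proof hold in greater generality. Theorem~\ref{bismut} extends the above theorem of Ivanov and Ugarte for complex manifolds to every dimension, with no condition on the Lee form. Theorem~\ref{local} classifies locally, in every dimension, the balanced metrics with parallel Bismut torsion and vanishing Bismut Ricci form.

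The Chern connection has to be left out, since a known elliptic bundle over a K3 surface has a non-flat Chern instanton and is not in the list (Remark~\ref{chern}). We do not classify Chern instantons.

In Section~\ref{s-plane} we fix notation and rule out the non-Hermitian connections. Section~\ref{s-line} deals with the Gauduchon line. In Section~\ref{s-algebra} we determine the Lie algebra defined by the torsion of a Bismut instanton, and in Section~\ref{s-class} we recover the metric from it. Section~\ref{s-six} is about threefolds, and Section~\ref{s-concl} collects the results. One curvature computation is left to the Appendix.

\section{The plane of metric connections and the instanton condition}\label{s-plane}

\noindent
In this section we express $\nre$ through the Chern torsion and draw the first consequences of the instanton condition.

Let $(X,J,g)$ be a connected Hermitian manifold of complex dimension $n\geq2$, and $V=T^{1,0}X$. For $x,y\in V$ we put $\la x,y\ra=g(x,\bar y)$, so that the fundamental form is $F(x,\bar y)=i\la x,y\ra$. From now on $T\colon\Lambda^2V\to V$ is the torsion of the \emph{Chern} connection; it vanishes if and only if $F$ is K\"ahler. We write $T_x=T(x,\cdot)$ and $\eta(x)=\tr T_x$. Then $\partial F^{n-1}=\eta\wedge F^{n-1}$, and $F$ is balanced if and only if $\eta=0$. Given a unitary frame $\{e_j\}$, we set
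$$
T_j=T_{e_j},\qquad T^k_{ij}=\la T(e_i,e_j),e_k\ra,\qquad P=\sum_jT_jT_j^*,\qquad Q=\sum_jT_j^*T_j ,
$$
and $|T|^2=\tr P=\tr Q$.

The connections of \cite{OUV} are
$$
\nre=(1-2\varepsilon-2\rho)\nabla^{LC}+2\varepsilon\nabla^++2\rho\nabla^c,\qquad(\varepsilon,\rho)\in\R^2 .
$$
It is convenient to use the coordinates $s=\frac12+\varepsilon-\rho$ and $b=\frac12-\varepsilon-\rho$. For sections $x,y$ of $V$,
\begin{equation}\label{conn}
\nre_xy=\nabla^c_xy-sT_xy,\qquad
\nre_{\bar x}y=\nabla^c_{\bar x}y+sT_x^*y+b\,\overline{T_y^*x}.
\end{equation}
Indeed, both sides are affine in $(\varepsilon,\rho)$, and at $(s,b)=(0,0)$, $(1,0)$ and $(\frac12,\frac12)$ these are the usual formulas for $\nabla^c$, $\nabla^+$ and $\nabla^{LC}$. We denote by $D^s$ the Hermitian connection obtained for $b=0$, and by $R^s$ its curvature on $V$. Thus $D^s$ is the Gauduchon line, $D^0=\nabla^c$, $D^1=\nabla^+$ and $R^1=R^+$. The torsion of $D^s$ is
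\begin{equation}\label{tors}
H^s(x,y)=(1-2s)T(x,y),\qquad H^s(x,\bar y)=s\big(\overline{T_x^*y}-T_y^*x\big),
\end{equation}
and we write $H=H^1$. In particular $\nabla^+H=0$ if and only if $\nabla^+T=0$.

A connection with curvature $R(\xi,\zeta)=[\nabla_\xi,\nabla_\zeta]-\nabla_{[\xi,\zeta]}$ is an \emph{instanton} if $R$ has type $(1,1)$ as a $2$-form and $\sum_jR(e_j,\bar e_j)=0$. This property passes to tensor bundles. We put $\Delta f=\sum_j\partial\bar\partial f(e_j,\bar e_j)$. By the strong maximum principle, a real function on a compact $X$ is constant if $\Delta f$ does not change sign. We recall the Bochner argument in the form we need.

\begin{lemma}\label{bochner}
Let $X$ be compact, and let $\nabla$ be a unitary instanton on a Hermitian vector bundle. A section $\sigma$ with $\nabla^{1,0}\sigma=0$ or $\nabla^{0,1}\sigma=0$ is parallel.
\end{lemma}

\begin{proof}
If $\nabla^{1,0}\sigma=0$, then $\Delta|\sigma|^2=|\nabla^{0,1}\sigma|^2+\sum_j\la R(e_j,\bar e_j)\sigma,\sigma\ra=|\nabla^{0,1}\sigma|^2$. So $|\sigma|$ is constant and $\nabla^{0,1}\sigma=0$. The other case follows by conjugation.
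\end{proof}

Let $\Psi$ be a nowhere vanishing holomorphic $(n,0)$-form. We call $(F,\Psi)$ \emph{conformally balanced} if $d(\|\Psi\|F^{n-1})=0$. This means that $\eta=\partial f$ for $f=-\log\|\Psi\|$, which is the dilaton up to a constant factor. In the frame of $\det V$ dual to $\Psi$, the connection form of $D^s$ is $2\partial f-s\eta+s\bar\eta$. Hence
\begin{equation}\label{ricci}
\tr R^s=2(s-1)\,\partial\bar\partial f .
\end{equation}

The next result disposes of all the non-Hermitian connections. Its proof is a degree computation for the subbundle $\bar V$, similar to the one in \cite[Proposition 2.15]{GFGM}.

\begin{proposition}\label{nonherm}
Let $X$ be compact and $(F,\Psi)$ conformally balanced. If $\nre$ is an instanton and $(s,b)\neq(1,0)$, then $\|\Psi\|$ is constant, and either $b=0$ or $F$ is K\"ahler.
\end{proposition}

\begin{proof}
Write $\nre=D^s+b\beta$. The $1$-form $\beta$ takes values in the skew-symmetric endomorphisms which interchange $V$ and $\bar V$. By \eqref{conn} we have $\beta_xy=0$ and $\beta_{\bar x}y=\overline{T_y^*x}$, and skew-symmetry gives $\beta_x=-\beta_{\bar x}^*$. So the block of the curvature of $\nre$ which maps $V$ to $V$, evaluated on $(x,\bar x)$, is $R^s(x,\bar x)-b^2\beta_{\bar x}^*\beta_{\bar x}$. Taking the trace, summing over $x=e_j$ and using \eqref{ricci}, we get
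$$
2(s-1)\Delta f=b^2|T|^2 .
$$
If $s\neq1$, then $f$ is constant and so $bT=0$. If $s=1$, then $b\neq0$, so $T=0$ and $\partial f=\eta=0$.
\end{proof}

We also need the first Bianchi identity when the torsion is parallel. For $s=1$ it can be found in \cite{ZZ2}. We write $R_{i\bar jk\bar l}=\la R(e_i,\bar e_j)e_k,e_l\ra$, and repeated indices are summed.

\begin{lemma}\label{bianchi}
Suppose that $D^sT=0$, and let $R=R^s$. Then $R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=q_{ikjl}$, where
\begin{equation}\label{q}
q_{ikjl}=s^2\big(-T^j_{ir}\overline{T^k_{lr}}+T^j_{kr}\overline{T^i_{lr}}\big)
+s(2s-1)\big(T^l_{ir}\overline{T^k_{jr}}-T^l_{kr}\overline{T^i_{jr}}-T^r_{ik}\overline{T^r_{jl}}\big).
\end{equation}
If moreover $\eta=0$ and $\tr R=0$, then
\begin{equation}\label{contr}
\sum_jR(x,\bar e_j)e_j=-s^2Px,\qquad \sum_jR(e_j,\bar e_j)=s(s-1)(P-Q).
\end{equation}
\end{lemma}

\begin{proof}
The cyclic sums of $R(\xi,\zeta)\nu$ and of $H^s(H^s(\xi,\zeta),\nu)$ are equal. On the triple $(e_i,\bar e_j,e_k)$, the $e_l$-component of this identity is \eqref{q}, by \eqref{tors}. Put $Nx=\sum_jR(x,\bar e_j)e_j$ and $S=\sum_jR(e_j,\bar e_j)$. Contracting $k$ with $l$ gives $-N^*=s^2P$. Contracting $k$ with $j$ gives $N-S=-s^2Q+s(2s-1)(Q-P)$. These two equalities yield \eqref{contr}.
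\end{proof}

\section{Instantons on the Gauduchon line}\label{s-line}

\noindent
Here we show that, in the non-K\"ahler case, no point of the Gauduchon line other than $\nabla^c$ and $\nabla^+$ can be an instanton. We begin with the $(2,0)$-part of the curvature. Identities of this kind are also the starting point for the study of flat Gauduchon connections in \cite{YZ,LS}. Let $\mathcal J(x,y,z)$ be the cyclic sum of $T(T(x,y),z)$.

\begin{proposition}\label{twozero}
If $s\neq0$ and $R^s$ has type $(1,1)$, then $(1-2s)\mathcal J=0$ and
\begin{equation}\label{ode}
D^s_zT=(s-1)\,T_z\circ T\qquad\text{for all }z\in V.
\end{equation}
\end{proposition}

\begin{proof}
The Chern curvature has type $(1,1)$. Hence the cyclic sum of $(\nabla^c_xT)(y,z)$ is $-\mathcal J(x,y,z)$, by the first Bianchi identity, and
$$
R^s(x,y)z=-s\big[(\nabla^c_xT)(y,z)-(\nabla^c_yT)(x,z)+T(T(x,y),z)\big]+s^2[T_x,T_y]z .
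$$
We have $[T_x,T_y]z=T(T(x,y),z)-\mathcal J(x,y,z)$ and $(D^s_zT)(x,y)=(\nabla^c_zT)(x,y)+s\mathcal J(x,y,z)$. Substituting,
$$
R^s(x,y)z=s\big[(D^s_zT)(x,y)+(1-2s)\mathcal J(x,y,z)+(1-s)T_zT(x,y)\big].
$$
The cyclic sum of the bracket is $\big((3s-1)+3(1-2s)-(1-s)\big)\mathcal J=(1-2s)\mathcal J$. So the vanishing of $R^s(x,y)$ gives first $(1-2s)\mathcal J=0$ and then \eqref{ode}.
\end{proof}

A metric connection with parallel skew-symmetric torsion has the pair symmetry
\begin{equation}\label{pair}
g(R(\xi_1,\xi_2)\xi_3,\xi_4)=g(R(\xi_3,\xi_4)\xi_1,\xi_2),
\end{equation}
see for instance \cite[Section 2]{IU}. It leads to the following characterization, which is due to Ivanov and Ugarte \cite{IU} when $n=3$, the holonomy lies in $\mathrm{SU}(3)$ and the Lee form is co-closed.

\begin{theorem}\label{bismut}
The Bismut connection of a compact Hermitian manifold is an instanton if and only if $\nabla^+T=0$ and $\tr R^+=0$.
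\end{theorem}

\begin{proof}
If $\nabla^+$ is an instanton, then \eqref{ode} says that the $(1,0)$-part of $\nabla^+T$ vanishes. By Lemma~\ref{bochner}, $T$ is parallel. When $T$ is parallel, \eqref{pair} shows that $R^+$ has type $(1,1)$ and that $\la\sum_jR^+(e_j,\bar e_j)x,y\ra=\tr R^+(x,\bar y)$. Both implications follow.
\end{proof}

For $s\neq0,1$ the torsion need not satisfy the Jacobi identity a priori, because of the value $s=\frac12$. The proof below does not use that identity.

\begin{theorem}\label{rigid}
Let $X$ be compact and $(F,\Psi)$ conformally balanced. If $\nre$ is an instanton and $(\varepsilon,\rho)\neq(0,\frac12),(\frac12,0)$, then $F$ is K\"ahler and Ricci-flat.
\end{theorem}

\begin{proof}
By Proposition~\ref{nonherm} and \eqref{ricci}, we have $\eta=0$ and $\tr R^s=0$, and it is enough to prove that $T=0$ when $b=0$. Then $\nabla=D^s$ with $s\neq0,1$. Put $c=s-1$. Equation \eqref{ode} reads $(\nabla_wT)_z=c\,T_wT_z$.

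Consider the sections $p_k$ of $S^kV^*$ given by the polynomials $p_k(z)=\tr T_z^k$. They satisfy $(\nabla_zp_k)(z)=kc\,p_{k+1}(z)$. Since $p_1=\eta=0$, all of them vanish. Hence $T_z^n=0$ for every $z\in V$.

For $k\geq0$, let $\Theta_k$ be the section of $S^kV^*\otimes\Lambda^2V^*\otimes V$ with $\Theta_k(z,\dots,z)=T_z^k\circ T$. The Leibniz rule gives
$$
(\nabla_w\Theta_k)(z,\dots,z)=c\sum_{j=0}^kT_z^jT_wT_z^{k-j}\circ T=c(k+1)\,\Theta_{k+1}(w,z,\dots,z),
$$
that is, $\nabla^{1,0}\Theta_k=c(k+1)\Theta_{k+1}$. Assume that $T\not\equiv0$. As $\Theta_n=0$, there is a largest $k$ with $\Theta_k\not\equiv0$, and $\Theta_k$ is parallel by Lemma~\ref{bochner}.

Suppose that $k\geq1$, and define a $(0,1)$-form by $\alpha(\bar w)=\la\Theta_{k-1},\Theta_k(w,\cdot,\dots,\cdot)\ra$. Since $\eta=0$, we have $\sum_jT_j^*e_j=0$, and so $\sum_jH^s(e_j,\bar e_j)=0$. Therefore
$$
\sum_jd\alpha(e_j,\bar e_j)=\sum_j(\nabla_{e_j}\alpha)(\bar e_j)=ck\,|\Theta_k|^2 .
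$$
But $\int_Xd\alpha\wedge F^{n-1}=0$ because $F$ is balanced. This is a contradiction.

So $k=0$, which means that $\nabla T=0$ and $T_zT_w=0$ for all $z,w$. The latter implies $QP=0$. On the other hand, \eqref{contr} and the instanton condition give $P=Q$. Thus $P^2=0$ and $T=0$, contrary to the assumption.
\end{proof}

\section{The torsion Lie algebra of a Bismut instanton}\label{s-algebra}

\noindent
Throughout this section $X$ is a Hermitian manifold, not necessarily compact, such that
\begin{equation}\label{star}
\nabla^+T=0,\qquad \eta=0,\qquad \tr R^+=0 .
\end{equation}
We write $R=R^+$ and work at one point, where we still denote the fibre by $V$. By \eqref{pair} and Proposition~\ref{twozero}, $T$ is a Lie bracket on $V$. This Lie algebra was introduced for parallel Bismut torsion by Ni \cite{Ni25}, and it has been used to study constant holomorphic sectional curvature in \cite{Wang,WZ}. Our aim is to determine it together with its Hermitian product.

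Let $\fk$ be the Lie algebra of those derivations of $(V,T)$ whose adjoint is also a derivation. It is the complexification of the algebra of skew-Hermitian derivations, so it is reductive. It contains every $R(x,\bar y)$, and it commutes with $P$, $Q$ and
$$
M=P-2Q .
$$
We call a subspace \emph{invariant} if $\fk$ preserves it. The orthogonal complement of an invariant subspace is invariant. For subspaces $U,W,Z$ we put $\tau(U,W;Z)=\sum|\la T(u,w),z\ra|^2$, where $u,w,z$ run over unitary bases, and we let $\pi_U$ be the orthogonal projection onto $U$.

\begin{lemma}\label{mixed}
Let $U$ and $W$ be orthogonal invariant subspaces. For $x\in U$ and $a\in W$,
\begin{equation}\label{mix1}
\la R(a,\bar a)x,x\ra=|T_x^*a|^2+|T_a^*x|^2-|T_xa|^2-2\,\mathrm{Re}\la T_a^*a,T_x^*x\ra .
\end{equation}
If $\tr(\pi_UL)=0$ for all $L\in\fk$ and for all $L=T_z$, $z\in V$, then
\begin{equation}\label{mix2}
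\tau(U,V;W)+\tau(W,V;U)=\tau(U,W;V).
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is invariant, $\la R(x,\bar a)a,x\ra=0$, and \eqref{mix1} is a case of \eqref{q} with $s=1$. Now sum over unitary bases of $U$ and $W$. The left-hand side gives zero by the hypothesis on $\fk$. The last term gives zero because $\la z,\sum_xT_x^*x\ra=-\tr(\pi_UT_z)=0$.
\end{proof}

The second tool is an explicit formula for the curvature evaluated on an inner derivation. We denote by $\kappa(x,y)=\tr(T_xT_y)$ the Killing form.

\begin{proposition}\label{cubic}
For $z\in V$, the element $\mathcal R_z=\sum_jR(T_ze_j,\bar e_j)$ of $\fk$ is given by
\begin{equation}\label{cubic-eq}
\mathcal R_z=\frac12\big(T_{Mz}-MT_z\big)-\sum_r\kappa(z,e_r)\,T_r^* .
\end{equation}
\end{proposition}

The proof is in the Appendix. A Hermitian product on a complex simple Lie algebra will be called \emph{standard} if it is invariant under a compact real form. By Schur's lemma it is then a positive multiple of $-\kappa(x,\sigma y)$, where $\sigma$ is the conjugation of that real form.

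\begin{theorem}\label{algebra}
Under the conditions \eqref{star}, the Lie algebra $(V,T)$ is an orthogonal direct sum of ideals
$$
V=\fq_1\oplus\cdots\oplus\fq_l\oplus(\fa\ltimes\fn),
$$
with the following properties:
\begin{enumerate}
\item[{\rm (i)}] each $\fq_\alpha$ is simple and its Hermitian product is standard;
\item[{\rm (ii)}] $\fn$ is the nilradical and is abelian, $\fa$ is an abelian subalgebra orthogonal to $\fn$, and $\fa$ acts faithfully on $\fn$ by traceless normal operators.
\end{enumerate}
All these subspaces are invariant, and $\fk$ annihilates $\fa$.
\end{theorem}

\begin{proof}
Let $\fr$ be the radical and $\fn$ the nilradical. Every derivation maps $\fr$ into $\fn$ \cite[Chapter III, Theorem 7]{Jac}. Let $I_1,\dots,I_l$ be the kernels of the projections of $V$ onto the simple factors of $V/\fr$. Derivations of $V/\fr$ are inner. Hence every derivation of $V$ preserves $\fn$ and each $I_\alpha$, and is traceless on $V/\fn$ and on $V/I_\alpha$. Put
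$$
\fp=\fn^\perp,\qquad \fq_\alpha=I_\alpha^\perp,\qquad \fa=\fr\cap\fp .
$$
These subspaces are invariant, and $\fk\,\fa\subset\fa\cap\fn=0$.

\smallskip
\noindent\emph{Step 1: $\fp$ and the $\fq_\alpha$ are subalgebras.}
Let $I$ be $\fn$ or $I_\alpha$, and apply \eqref{mix2} to $U=I^\perp$ and $W=I$. Since $I$ is an ideal, $\tau(I,V;U)=0$ and $\tau(U,I;V)=\tau(U,I;I)$. What remains is $\tau(U,U;I)=0$, as claimed. It follows that $\fq_\alpha\cong V/I_\alpha$ is simple, and that $T(\fp,\fa)\subset\fp\cap\fn=0$.

\smallskip
\noindent\emph{Step 2: the product on $\fq=\fq_\alpha$ is standard.}
Each element of $\fk$ acts on $\fq$ as $T_v$ for a unique $v\in\fq$. These $v$ form a subalgebra $\fh\subset\fq$, which is a quotient of $\fk$ and hence reductive. Both $\fh$ and $\fm=\fq\cap\fh^\perp$ are invariant, so $T(\fh,\fm)\subset\fm$.

The hypothesis of \eqref{mix2} holds for $U=\fh$. Indeed, the elements of $\fk$, and the $T_z$ with $z\in\fh$, act on $\fh$ by inner derivations, which are traceless. For $z\in\fm\oplus I_\alpha$ we have $T_z\fh\perp\fh$. Take $W=\fm$. Since $\tau(\fh,V;\fm)=\tau(\fh,\fm;\fm)=\tau(\fh,\fm;V)$, we obtain $\tau(\fm,V;\fh)=0$. So $\fm$ is an ideal of $\fq$, and $\fh$ is $0$ or $\fq$.

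If $\fh=0$, then all $R(x,\bar y)$ vanish on $\fq$, and \eqref{contr} gives $\la Px,x\ra=0$ for $x\in\fq$. This says that $\fq\perp T(V,V)$, which is absurd. Hence $\fh=\fq$. The skew-Hermitian derivations of $V$ therefore induce a compact real form $\fu_\alpha$ of $\fq$ which preserves the product.

\smallskip
\noindent\emph{Step 3: $T_x\in\fk$ for every $x\in\fp$.}
We apply \eqref{mix1} in two cases: $x\in\fu_\alpha$ with $W=I_\alpha$, and $x\in\fa$ with $W=\fn$. In both cases $T_x$ preserves $W$ and $W^\perp$, and $T_a^*x=0$ for $a\in W$ because $W$ is an ideal.

In the first case $T_x$ is skew-Hermitian on $\fq_\alpha$. So $T_x^*x=-T_xx=0$, and $\la T_vx,x\ra=\la v,T_xx\ra=0$ for all $v\in\fq_\alpha$. Thus the left-hand side of \eqref{mix1} vanishes. In the second case $T_x^*x=0$ because $T_xV\subset\fn$, and the left-hand side vanishes because $\fk\,\fa=0$.

In both cases we conclude that $|T_x^*a|=|T_xa|$ for all $a\in W$, so $T_x$ is a normal operator on $V$. A normal derivation lies in $\fk$: its eigenspaces satisfy $T(V_\lambda,V_\mu)\subset V_{\lambda+\mu}$, and its adjoint acts on $V_\lambda$ by $\bar\lambda$.

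In particular $T_x\in\fk$ for $x\in\fq_\alpha$, so $T(\fq_\alpha,\fq_\beta)\subset\fq_\alpha\cap\fq_\beta=0$ for $\alpha\neq\beta$. By normality, $T_x^*\fq_\beta=0$ for $x\in\fu_\alpha$. Hence $\fq_\beta$ is orthogonal to $T(\fq_\alpha,\fq_\alpha)=\fq_\alpha$. The sum of the $\fq_\alpha$ is $(\bigcap I_\alpha)^\perp=\fr^\perp$. Therefore $\fp=\fq_1\oplus\cdots\oplus\fq_l\oplus\fa$ orthogonally, and the claim follows. Moreover, $\fp$ has a unitary basis, taken from the $\fu_\alpha$ and $\fa$, for which all the $T_x$ are normal.

\smallskip
\noindent\emph{Step 4: $\fn$ is abelian and $M|_\fn=0$.}
Let $z\in\fn$. Every derivation $L$ preserves the filtration $V\supset\fn\supset T(\fn,\fn)\supset\cdots$ by the lower central series of $\fn$, and $T_z$ maps each term into the next one. So $\tr(LT_z)=0$. This has three consequences:
\begin{itemize}
\item $\kappa(z,\cdot)=0$;
\item $\la\mathcal R_zx,y\ra=\tr(R(x,\bar y)T_z)=0$, by \eqref{pair};
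\item $\la Qz,x\ra=\tr(T_x^*T_z)=0$ for $x\in\fp$, by Step 3.
\end{itemize}
Also $\la Pz,x\ra=0$ for $x\in\fp$, because $\fp$ is a subalgebra and $\fn$ is an ideal. Hence $M$ preserves $\fn$ and $\fp$, and \eqref{cubic-eq} becomes
$$
MT(z,y)=T(Mz,y)\qquad(z\in\fn,\ y\in V).
$$
So the eigenspaces of the Hermitian operator $M|_\fn$ are ideals, and $\fn$ is their orthogonal direct sum.

Let $P_\fn$ and $Q_\fn$ be the analogues of $P$ and $Q$ for the Lie algebra $\fn$. Letting $x$ run over the basis of $\fp$ found in Step 3, we get
$$
\la Mz,z\ra=\la(P_\fn-2Q_\fn)z,z\ra+2\sum_x\big(|T_x^*z|^2-|T_xz|^2\big)=\la(P_\fn-2Q_\fn)z,z\ra .
$$
Let $E\neq0$ be an eigenspace of $M|_\fn$, with eigenvalue $m$. The trace over $E$ gives $m\dim E=-\tau(E,E;E)$. On the other hand, the nilpotent algebra $E$ has a central unit vector $z$, and $m=\la P_\fn z,z\ra\geq0$. Thus $m=0$ and $E$ is abelian.

\smallskip
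\noindent\emph{Step 5: $\fq=\fq_\alpha$ commutes with $\fn$.}
By Step 3, $M$ commutes with $T_x$ for $x\in\fq$. Hence $M\fq=T(\fq,M\fq)\subset T(\fq,\fp)=\fq$, and by Schur's lemma $M$ acts on $\fq$ as a scalar $\mu$. It is negative, because
$$
\mu\dim\fq=\tau(\fq,\fq;\fq)-2\tau(V,\fq;V)<0 .
$$
Let $z\in\fq$. In a frame adapted to $V=\fp\oplus\fn$, only the vectors $e_r\in\fp$ contribute to the sum in \eqref{cubic-eq}. By Step 3 this sum is a derivation. So are $\mathcal R_z$ and $T_{Mz}$, and therefore so is $MT_z$. This derivation vanishes on $\fn$ by Step 4. For $x\in\fq$ and $a\in\fn$ we deduce
$$
0=MT_z\,T(x,a)=T(MT_zx,a)=\mu\,T(T(z,x),a).
$$
As $T(\fq,\fq)=\fq$, this proves that $T(\fq,\fn)=0$.

Finally, $\fa$ acts tracelessly because $\eta=0$. It acts faithfully because an element of $\fa$ acting trivially on $\fn$ is central, and so lies in $\fn$.
\end{proof}

\section{Classification of the instantons}\label{s-class}

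\noindent
We now integrate Theorem~\ref{algebra}. First we describe the two kinds of factors.

\begin{example}\label{exG}
Let $G$ be a complex simple Lie group with the left-invariant metric given by a standard Hermitian product; compare \cite{PZ}. Left-invariant $(1,0)$-fields are $\nabla^c$-parallel and $T$ is minus the Lie bracket. All $T_x$ and $T_x^*$ are traceless derivations. By \eqref{conn}, the conditions \eqref{star} hold.
\end{example}

\begin{example}\label{exY}
Let $B=B_1\times\cdots\times B_m$ be a product of K\"ahler manifolds $(B_j,\omega_j)$ of complex dimensions $n_j$. Let $k\geq0$, and let $c_j=(c_j^1,\dots,c_j^k)\in\C^k$ satisfy
\begin{equation}\label{prim}
\sum_jn_jc_j=0 .
\end{equation}
Let $Y(B,c)$ be a principal bundle over $B$ whose group is $\C^k$ or a complex torus, with a connection form $\theta=(\theta^1,\dots,\theta^k)$ such that $d\theta=\sum_jc_j\omega_j$. Locally over $B$ such a bundle exists and is unique. Following the construction of \cite{GP}, we declare the $\theta^a$ and the pull-backs of $(1,0)$-forms to have type $(1,0)$, and we set
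$$
F=\sum_j\omega_j+i\sum_a\theta^a\wedge\bar\theta^a .
$$
Let $Z_a$ be the vertical $(1,0)$-fields dual to the $\theta^a$. Consider the Hermitian connection for which the $Z_a$ are parallel, and which on the horizontal lift of $T^{1,0}B_j$ is the pull-back of the Levi-Civita connection plus the scalar $1$-form
$$
i\sum_a\big(\bar c_j^{\,a}\theta^a+c_j^a\bar\theta^a\big).
$$
Evaluating on the $Z_a$, $\bar Z_a$ and basic horizontal fields, one finds that its torsion is the $3$-form $\sum_a(\theta^a\wedge d\bar\theta^a+\bar\theta^a\wedge d\theta^a)$. So this connection is $\nabla^+$. The forms $\theta^a$ and $\omega_j$ are parallel, hence so is the torsion. The only non-zero components of $T$ are $T(Z_a,x)=-i\bar c_j^{\,a}x$ for $x\in T^{1,0}B_j$. By \eqref{prim}, we have $\eta=0$, and $\tr R^+$ is the pull-back of the trace of the curvature of $B$. Thus $Y(B,c)$ satisfies \eqref{star} if and only if all the $B_j$ are Ricci-flat.
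\end{example}

The passage to a base manifold in the next proof is a special case of the submersions for parallel skew torsion of \cite{CMS}.

\begin{theorem}\label{local}
A Hermitian manifold satisfies \eqref{star} if and only if it is locally holomorphically isometric to a product
\begin{equation}\label{model}
G_1\times\cdots\times G_l\times Y(B,c),
\end{equation}
where the $G_\alpha$ are as in Example~\ref{exG} and $Y(B,c)$ is as in Example~\ref{exY} with $B$ Ricci-flat. Factors of either kind may be absent.
\end{theorem}

\begin{proof}
The products \eqref{model} satisfy \eqref{star}. For the converse we work on a simply connected open set. The holonomy group of $\nabla^+$ is then connected and its Lie algebra lies in $\fk$. So invariant subspaces extend to $\nabla^+$-parallel subbundles, and $\fa$ has a parallel unitary frame $Z_1,\dots,Z_k$.

The subbundles $\fq_\alpha$ and $\fa\oplus\fn$ are orthogonal ideals. By \eqref{conn} they are also $\nabla^{LC}$-parallel. The local de Rham theorem splits $X$ as a product of Hermitian manifolds, and each factor satisfies \eqref{star}.

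Consider a factor with $V=\fq_\alpha$. The difference $\nabla^c-\nabla^+$ takes values in derivations, so $\nabla^cT=0$. Then $R^c=0$ by the following argument from \cite{Ni26}. The expression $\kappa(R^c(x,\bar y)z,w)$ is symmetric in $x,z$ by the Bianchi identity, and skew-symmetric in $z,w$ because $\kappa$ is parallel. Hence it vanishes, and $\kappa$ is non-degenerate. A $\nabla^c$-parallel unitary frame consists of holomorphic fields with constant brackets $[e_i,e_j]=-T(e_i,e_j)$. So this factor is locally as in Example~\ref{exG}.

It remains to treat the case $V=\fa\oplus\fn$. By Theorem~\ref{algebra}, $\fn$ is the orthogonal sum of weight spaces $\fn_j$, on which $T_{Z_a}$ acts by scalars $\lambda_j^a$. They are invariant, because $\fk$ annihilates $\fa$ and so commutes with the $T_{Z_a}$. Since $Z_a$ is parallel, the Lie derivative of vector fields along it is $\nabla^+_{Z_a}-H(Z_a,\cdot)$. Since $Z_a\perp T(V,V)$, formula \eqref{tors} gives
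$$
H(Z_a,x)=-T_{Z_a}x,\qquad H(Z_a,\bar x)=\overline{T_{Z_a}^*x}.
$$
Hence the real and imaginary parts of the $Z_a$ commute, and they preserve $g$, $J$ and the $\fn_j$. They define a local Riemannian submersion onto a manifold $B$, to which $J$ and the $\fn_j$ descend.

As $\fn$ is abelian, the $3$-form $H$ vanishes on horizontal triples. So for basic horizontal fields $\xi,\zeta$, the horizontal field $\nabla^+_\xi\zeta$ is the horizontal part of $\nabla^{LC}_\xi\zeta$, which is the lift of the Levi-Civita derivative on $B$. Consequently $J$ and the $\fn_j$ are parallel on $B$, and $B$ is locally a product of K\"ahler manifolds $(B_j,\omega_j)$.

The $(1,0)$-forms $\theta^a=\la\cdot,Z_a\ra$ are parallel, so $d\theta^a=\theta^a\circ H$. By \eqref{tors} this form has type $(1,1)$, and
$$
d\theta^a(x,\bar y)=-\la T_y^*x,Z_a\ra=\la x,T_{Z_a}y\ra .
$$
Thus $d\theta^a=\sum_jc_j^a\omega_j$ with $c_j^a=-i\overline{\lambda_j^a}$, and \eqref{prim} holds because $\tr T_{Z_a}=0$. So the factor is locally $Y(B,c)$, and $B$ is Ricci-flat by Example~\ref{exY}.
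\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n\geq2$, let $(F,\Psi)$ be conformally balanced, and let $(\varepsilon,\rho)\neq(0,\frac12)$. Then $\nre$ is an instanton if and only if one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $F$ is K\"ahler, and hence Ricci-flat;
\item[{\rm (ii)}] $(\varepsilon,\rho)=(\frac12,0)$, that is, $\nre=\nabla^+$, and $(X,F)$ is locally holomorphically isometric to a product \eqref{model}.
\end{enumerate}
In both cases $\|\Psi\|$ is constant and $F$ is balanced.
\end{theorem}

\begin{proof}
Suppose that $\nre$ is an instanton and $F$ is not K\"ahler. By Theorem~\ref{rigid}, $\nre=\nabla^+$. By Theorem~\ref{bismut}, $\nabla^+T=0$ and $\tr R^+=0$. The form $\eta=\partial f$ is then parallel, and it vanishes at a maximum of $f$. So $\eta=0$, and Theorem~\ref{local} gives (ii).

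Conversely, in both cases $\eta=0$, so $f$ is constant, and \eqref{star} holds. Moreover $\nre=\nabla^+$, because in case (i) all the connections coincide. Theorem~\ref{bismut} finishes the proof.
\end{proof}

\begin{remark}\label{k3}
Let $B_1$ be a projective K3 surface and $B_2$ an elliptic curve, with Ricci-flat K\"ahler forms $\omega_1,\omega_2$ in integral classes. Take $k=1$ and $(c_1,c_2)=(1,-2)$. Then $Y(B,c)$ is realized by the product of a circle with the circle bundle of class $[\omega_1-2\omega_2]$. It is a compact fourfold as in (ii), with $\Psi=\Psi_B\wedge\theta$ for a holomorphic volume form $\Psi_B$ of $B$. It is not locally homogeneous, since $B_1$ is not.
\end{remark}

\section{The heterotic equations of motion in six dimensions}\label{s-six}

\noindent
For $n=3$ the local classification becomes global. Let $N$ be the product of $\R$ and the five-dimensional Heisenberg group; its Lie algebra is $\fh_3$. As in \cite[Section 3]{OUV}, it carries the left-invariant Hermitian structures $(J^-,F_t)$, $t\neq0$, given by the $(1,0)$-forms $e^1+ie^2$, $e^3+ie^4$, $e^5+ie^6$ and
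\begin{equation}\label{h3}
F_t=e^{12}+e^{34}+e^{56},\qquad de^1=\cdots=de^5=0,\qquad de^6=-2t(e^{12}-e^{34}).
\end{equation}
The metrics on $\SL$ in \cite[Section 4]{OUV} are the standard ones.

\begin{theorem}\label{six}
Let $X$ be a compact connected complex threefold with a non-K\"ahler solution $(F,\Psi,A)$ of the Strominger system with respect to $\nre$, where $(\varepsilon,\rho)\neq(0,\frac12)$ and $\alpha'$ has either sign. If the solution satisfies the heterotic equations of motion, then $\nre=\nabla^+$, the dilaton is constant, and one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] a finite cover of $(X,F)$ is a nilmanifold $\Gamma\backslash N$ with an invariant structure \eqref{h3};
\item[{\rm (ii)}] $(X,F)$ is a quotient of $\SL$, with a standard metric, by a discrete group of maps $x\mapsto axu^{-1}$ with $a\in\SL$ and $u\in\mathrm{SU}(2)$.
\end{enumerate}
Conversely, every compact threefold as in {\rm (i)} or {\rm (ii)} to which the invariant $(3,0)$-form descends carries a solution of these equations with $\nabla=\nabla^+$, $\alpha'>0$ and $A$ flat.
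\end{theorem}

\begin{proof}
By \cite{Iv}, $\nre$ is an instanton, so we are in case (ii) of Theorem~\ref{main}. In Theorem~\ref{algebra}, either $V=\mathfrak{sl}(2,\C)$, or $V=\fa\ltimes\fn$ with $\fa\neq0$. In the second case the action of $\fa$ is faithful, diagonal and traceless. Hence $\dim\fa=1$, $\dim\fn=2$, and the two weights are opposite. The base $B$ is a product of two Ricci-flat curves, so it is flat, and $d\theta=c_1(\omega_1-\omega_2)$ with $c_1\neq0$. After multiplying $\theta$ by a unit complex number, this is \eqref{h3}.

So $X$ is locally holomorphically isometric to $N$ or to $\SL$, and in particular it is real analytic. A local isometry between complete simply connected analytic Riemannian manifolds extends to a global one \cite[Chapter VI, Section 6]{KN}, and the extension is holomorphic by analyticity. Therefore the universal cover of $X$ is $N$ or $\SL$.

The isometry group of $N$ is $N\rtimes K$, where $K$ is a compact group of automorphisms \cite{Wil}. By Auslander's theorem \cite{Aus}, a discrete cocompact subgroup of $N\rtimes K$ has a subgroup of finite index which is a lattice in $N$. This gives (i).

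A holomorphic isometry of $\SL$ preserves $\nabla^c$, and hence the space of left-invariant $(1,0)$-fields. If it fixes the identity, it is therefore an automorphism with unitary differential, that is, conjugation by an element of $\mathrm{SU}(2)$. This gives (ii).

For the converse, take for $A$ the trivial connection on a trivial bundle. All the equations are then local. They hold with $\alpha'>0$ on both groups by \cite{OUV}: see Theorem 4.3 there, and the proof of Theorem 3.3 with $\lambda=0$.
\end{proof}

\begin{remark}\label{g7}
The solutions to the equations of motion on the solvmanifold $\mathfrak g_7$ in \cite{OUV} have contractible universal cover. So they belong to case (i), and they are finitely covered by the nilmanifold solutions. The three Lie algebras of \cite{OUV,OU} thus give only two Hermitian geometries.
\end{remark}

\begin{remark}\label{ghys}
Case (ii) includes the unitary members of the deformations of Ghys \cite{Ghys}. Let $\Gamma\subset\SL$ be a torsion-free cocompact lattice with positive first Betti number \cite{Mil}. Let $\phi\colon\Gamma\to\mathrm U(1)\subset\mathrm{SU}(2)$ be a homomorphism with infinite image. The action $x\mapsto\gamma x\phi(\gamma)^{-1}$ is free, proper and cocompact, and it preserves $F$ and $\Psi$. So the quotient solves the equations of motion. By Lemma~\ref{bochner} applied to $\nabla^c$, a holomorphic vector field on a finite cover lifts to a left-invariant field fixed by an infinite subgroup of $\mathrm U(1)$. These fields form a one-dimensional space. Hence no finite cover is complex parallelizable, and (ii) cannot be strengthened to a statement like (i).
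\end{remark}

\begin{remark}\label{chern}
Let $S$ be a K3 surface with a Ricci-flat form $\omega_S$ and a holomorphic $2$-form $\sigma\neq0$ whose periods lie in a lattice $\Lambda\subset\C$. Let $\pi\colon X\to S$ be the principal $\C/\Lambda$-bundle with $d\theta=\sigma$. Then $F=\omega_S+i\theta\wedge\bar\theta$ is balanced and non-K\"ahler, and $\Psi=\sigma\wedge\theta$ has constant norm. The form $\theta$ is holomorphic, so $\Omega^1_X=\pi^*\Omega^1_S\oplus\mathcal O_X\theta$ holomorphically and orthogonally. Thus $\nabla^c$ is a non-flat instanton. This curvature computation appears in \cite{Ni26} and \cite{Yang}. The torsion algebra is the Heisenberg algebra, so $X$ is not of the form \eqref{model}. Hence Theorem~\ref{main} fails for $(\varepsilon,\rho)=(0,\frac12)$, even among non-flat connections. We do not know whether \eqref{anomaly} can be solved for this metric.
\end{remark}

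\section{Conclusions}\label{s-concl}

\noindent
For a compact non-K\"ahler manifold with a conformally balanced pair $(F,\Psi)$, the instanton condition on the plane $\nre$ is summarized in Table~\ref{tabla}. Whenever it holds, the dilaton is constant. The anomaly cancellation condition is not used in any of the obstructions, so they are valid for every gauge bundle and every $\alpha'$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Connection} & \textbf{Instanton} & \textbf{Reference}\\
\hline
non-Hermitian, e.g.\ $\nabla^{LC}$, $\nabla^-$ & never & Proposition~\ref{nonherm}\\
\hline
Gauduchon, $\neq\nabla^+,\nabla^c$ & never & Theorem~\ref{rigid}\\
\hline
$\nabla^+$, any $n$ & exactly if locally \eqref{model} & Theorem~\ref{main}\\
\hline
$\nabla^+$, $n=3$ & exactly on quotients of $N$, $\SL$ & Theorem~\ref{six}\\
\hline
$\nabla^c$ & not classified & Remark~\ref{chern}\\
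\hline
\end{tabular}
\medskip
\caption{The instanton condition for non-K\"ahler metrics.}\label{tabla}
\end{table}

For invariant structures in six dimensions, a Chern instanton is always flat \cite{OU}. Whether a compact non-K\"ahler threefold can solve the equations of motion with a non-flat Chern connection is the one case of the plane $\nre$ that we leave open.

\section{Appendix}\label{s-app}

\noindent
We prove Proposition~\ref{cubic}. Repeated indices are summed, $q_{ikjl}$ is the five-term expression \eqref{q} with $s=1$, and $T^i_{zj}=\la T(z,e_j),e_i\ra$. Note that $Pe_k=\overline{T^k_{jr}}\,T(e_j,e_r)$. Antisymmetrizing in $j,r$ and using the Jacobi identity, we get
\begin{equation}\label{A1}
\overline{T^k_{jr}}\;T(T(z,e_j),e_r)=\tfrac12\,T(z,Pe_k).
\end{equation}
Contract $q_{ikjl}$ with $T(e_j,e_l)$. By \eqref{A1}, the first and third terms each give $\frac12T(e_i,Pe_k)$, and the second and fourth each give $\frac12T(Pe_i,e_k)$. Therefore
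\begin{equation}\label{A2}
q_{ikjl}\,T(e_j,e_l)=T(e_i,Pe_k)+T(Pe_i,e_k)-PT(e_i,e_k).
\end{equation}

By linearity we may take $z=e_m$. Lemma~\ref{bianchi} gives
\begin{equation}\label{A3}
\mathcal R_ze_k=T^i_{zj}\,R(e_i,\bar e_j)e_k=R(e_k,\bar e_j)T(z,e_j)+T^i_{zj}\,q_{ikjl}\,e_l .
\end{equation}
Since $R(e_k,\bar e_j)$ is a derivation, \eqref{contr} shows that the first summand is
$$
R_{k\bar jm\bar l}\,T(e_l,e_j)-T_zPe_k .
$$
By \eqref{pair} we have $R_{k\bar jm\bar l}-R_{k\bar lm\bar j}=q_{kmjl}=-q_{mkjl}$. Hence $R_{k\bar jm\bar l}T(e_l,e_j)=\frac12q_{mkjl}T(e_j,e_l)$, and \eqref{A2} yields
\begin{equation}\label{A4}
R(e_k,\bar e_j)T(z,e_j)=\tfrac12\big(T_{Pz}-PT_z-T_zP\big)e_k .
\end{equation}
The five terms of the second summand in \eqref{A3} are
\begin{align*}
-T^i_{zj}T^j_{ir}\overline{T^k_{lr}}\,e_l&=-\kappa(z,e_r)\,T_r^*e_k,\\
T^i_{zj}T^j_{kr}\overline{T^i_{lr}}\,e_l&=T_r^*T_zT_r\,e_k,\\
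T^i_{zj}T^l_{ir}\overline{T^k_{jr}}\,e_l&=\tfrac12T_zP\,e_k,\\
-T^i_{zj}T^l_{kr}\overline{T^i_{jr}}\,e_l&=-T_{Qz}\,e_k,\\
-T^i_{zj}T^r_{ik}\overline{T^r_{jl}}\,e_l&=-T_j^*[T_z,T_j]\,e_k=\big(QT_z-T_j^*T_zT_j\big)e_k .
\end{align*}
The third line is \eqref{A1}, and the fifth uses $T_{T(z,e_j)}=[T_z,T_j]$. Adding these to \eqref{A4}, we obtain
$$
\mathcal R_z=\tfrac12T_{Pz}-T_{Qz}-\tfrac12PT_z+QT_z-\kappa(z,e_r)T_r^*,
$$
which is \eqref{cubic-eq}.\qed

\end{document}
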